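# The Brezis–Ekeland–Nayroles principle without compactness: the infimum is zero, but need not be attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubin-Frankowski, Sodini and Stefanelli characterized curves of maximal slope, for energies with compact sublevels, as the null-minimizers of two functionals $\mathcal H$ and $\mathcal G$. For lower semicontinuous, geodesically semiconvex energies we remove both the compactness and the requirement that the minimum be zero. We prove that $\inf\mathcal H=0$ in every complete metric space. We prove that $\inf\mathcal G=0$ when the distance is also convex, in particular in every Banach space. In these settings the curves of maximal slope are therefore exactly the minimizers. The infimum need not be attained: for every $p\in(1,\infty)\setminus\{2\}$ we construct a convex Lipschitz function on $\ell^p$ that has no gradient flow from the origin.

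## 1. Introduction

### 1.1 Setting

Throughout, $(U,d)$ is a complete metric space, $\phi:U\to[0,\infty]$ is lower semicontinuous (lsc), $u^0\in D(\phi)=\{\phi<\infty\}$, and $T>0$.

The function $\psi:[0,\infty)\to[0,\infty)$ is convex and superlinear, with $\psi(0)=\psi'(0+)=0$. Its conjugate $\psi^*(a)=\sup_{v\ge0}(av-\psi(v))$ is finite, continuous and strictly increasing on $[0,\infty)$, with $\psi^*(0)=0$. We fix a continuous nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$, and put $\Omega(r)=r\omega(r)$.

The slope of a function $f$ is
$$s_f(x)=\limsup_{y\to x}\frac{(f(x)-f(y))^+}{d(x,y)}.$$
It is $+\infty$ off $D(f)$, and $0$ at points of $D(f)$ that are isolated in $U$. We write $s=s_\phi$. A *curve of maximal slope* is an absolutely continuous curve $u$ with $u(0)=u^0$ and
$$\phi(u(t))+\int_0^t\big[\psi(|u'|)+\psi^*(s(u))\big]=\phi(u^0)\qquad\text{for all }t\in[0,T].$$

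Following [ASS], set
$$E(a,x)=\sup_{y\in D(\phi)}\big\{\phi(x)-\phi(y)-a\,d(x,y)-\Omega(d(x,y))\big\}\in[0,\infty].$$
A pair $(\alpha,u)$ is *admissible* if $\alpha:[0,T]\to[0,\infty)$ is Borel, $u\in AC([0,T];U)$ and $u(0)=u^0$. On admissible pairs define
$$\mathcal F=\phi(u(T))-\phi(u^0)+\int_0^T\big[\psi(|u'|)+\psi^*(\alpha)\big],\qquad \mathcal E=\int_0^TE(\alpha,u),$$
$$\mathcal H=\mathcal F^++\mathcal E,\qquad \mathcal G_\delta=\mathcal F+\frac1\delta\mathcal E,\qquad \mathcal G=\begin{cases}\mathcal F&\text{if }\mathcal E=0,\\ +\infty&\text{otherwise.}\end{cases}$$

We use four hypotheses.

- **(S)** $\phi(x)\le\phi(y)+s(x)d(x,y)+\Omega(d(x,y))$ for all $x,y$ with $s(x)<\infty$.
- **(K)** (S) holds and $\phi$ has compact sublevels.
- **(C)** Any $x,y\in D(\phi)$ are joined by a constant-speed geodesic $(\gamma_t)_{t\in[0,1]}$ with
$$\phi(\gamma_t)\le(1-t)\phi(x)+t\phi(y)+t(1-t)\Omega(d(x,y)).$$
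- **(C+)** (C) holds with geodesics that also satisfy $d(z,\gamma_t)\le(1-t)d(z,x)+t\,d(z,y)$ for all $z\in U$.

Letting $t\to0$ shows that (C) implies (S). Condition (C+) covers convex and $\lambda$-convex functions on any Banach space or complete Busemann space.

The setting of [ASS] is (K), with $\omega(r)=\mu_0r^{q-1}$, with $U$ separable and path-connected, and with $\psi\in C^1$ of $p$-growth. There $\mathcal F<\infty$ forces $(\alpha,u)\in L^{p'}\times AC^p$, so our minimization problems coincide with theirs.

### 1.2 Best previously known results

The main theorem of [ASS] (Theorem 4.1) says that, in their setting, $u$ is a curve of maximal slope if and only if $\mathcal H(\alpha,u)=\min\mathcal H=0$ for some $\alpha$, and likewise for $\mathcal G$. The value of the minimum is known there only through the existence of such curves. Their Remark 5.5 leaves open an argument that does not use existence, and suggests interpolating minimizing movements. Their Proposition 5.6 takes $\inf\mathcal G_\delta\to0$ as a hypothesis.

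To my knowledge, the infimum was previously known to vanish in three kinds of situations.

1. **Under compactness assumptions**, where solutions exist [AGS, RMS]. Recent proofs by global variational methods are in [PRS] and [GQ].
2. **In Hilbert-like geometry**, where solutions exist without compactness. This covers Hilbert spaces (the Kōmura–Brezis theorem [B]), CAT(0) spaces [M], and the setting of [AGS, Ch. 4].
3. **For continuous functions with locally uniformly continuous slope.** Boulmezaoud, Daniilidis and Lê [BDL, §2.2], building on [LSZ], construct almost steepest descent curves for such functions on Banach spaces. They need no convexity, but their hypothesis excludes even $|x|$ on $\mathbb R$.

None of these covers a general lsc convex function on $\ell^p$ or $L^p$.

### 1.3 Results

**Theorem A.**

(i) *Under (S) we have $0\le\mathcal H\le\mathcal G$. Each of them vanishes at $(\alpha,u)$ if and only if $u$ is a curve of maximal slope and $\alpha=s(u)$ a.e.*

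(ii) *Under (C) or (K), $\inf\mathcal H=0$. Hence $u$ is a curve of maximal slope if and only if $(\alpha,u)$ minimizes $\mathcal H$ for some $\alpha$. Moreover, $\inf\mathcal G_\delta\to0$ as $\delta\to0$.*

(iii) *Under (C+) or (K), $\inf\mathcal G=0$. Hence $u$ is a curve of maximal slope if and only if $(\alpha,u)$ minimizes $\mathcal G$ for some $\alpha$.*

Part (i) is a routine extension of [ASS, Theorem 4.1], and the vanishing of the infima under (K) follows from classical existence theory. The new content is (ii) under (C) and, above all, (iii) under (C+). Both fail under (S) alone (Section 6).

Part (iii) cannot be obtained by simply interpolating a discrete scheme, because the slope can be infinite on a segment joining two points of finite slope. It rests on the following theorem.

**Theorem B.** *Assume (C+) or (K). For every $x\in D(\phi)$ and $\sigma>0$ there is a 1-Lipschitz curve $\gamma:[0,L]\to U$ with $\gamma(0)=x$, $s(\gamma(L))\le\sigma$ and*
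$$\int_0^Ls(\gamma(r))\,dr\le\phi(x)-\phi(\gamma(L))+\sigma.$$

In Theorem A, "inf" cannot be replaced by "min". Write $\ell_p^n$ for $\mathbb R^n$ with the $p$-norm.

**Theorem C.** *Let $p,r\in(1,\infty)$ with $p\ne2$, and let $X=\mathbb R\oplus_r\ell^r(\ell_p^3)$. There is a convex Lipschitz $\phi:X\to[0,\infty)$ that has no curve of maximal slope from $u^0=0$, for any $T>0$ and any $\psi$ as above. Thus $\inf\mathcal G=\inf\mathcal H=0$, and neither infimum is attained.*

For $r=p$, the space $X$ is isometric to $\ell^p$. For $r=2$, it is within Banach–Mazur distance $3^{|1/p-1/2|}$ of $\ell^2$. So the Kōmura–Brezis existence theorem fails under arbitrarily small uniformly convex and uniformly smooth renormings.

The same construction gives non-uniqueness in $\ell_p^4$ (Section 6). Failure of *contraction* in normed spaces was known [OS, O]. I know of no earlier example of non-existence or non-uniqueness for a convex function on a uniformly convex and uniformly smooth space.

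I do not know whether (iii) holds under (C) alone.

### 1.4 Quoted results

Besides standard convex analysis, we use the following.

- **Ekeland's principle** [E]. Let $f\ge0$ be lsc, $x\in D(f)$ and $\kappa>0$. There is $x'$ with $f(x')+\kappa d(x,x')\le f(x)$ and $f(x')\le f(z)+\kappa d(z,x')$ for all $z$.
- **Ascoli's theorem** [AGS, Prop. 3.3.1]. Let $\gamma_k$ map $[0,\infty)$ into a fixed compact set, with $d(\gamma_k(r),\gamma_k(r'))\le|r-r'|+o(1)$. Then a subsequence converges pointwise to a 1-Lipschitz curve.
- **Existence under compactness** [AGS, Prop. 2.2.3, Thm. 2.3.3]. Suppose $\phi$ has compact sublevels and $s$ is an lsc strong upper gradient. Then, for $\psi(v)=v^2/2$, a curve of maximal slope on $[0,\infty)$ starts at every point of $D(\phi)$. We use this only in case (K) and in Section 6.

## 2. The energy inequality and Theorem A(i)

Assume (S). The function $E$ is lsc, and
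$$E(a,x)=0\iff s(x)\le a.$$
In particular $s$ is lsc.

Let $u\in AC([t_0,t_1];U)$, extended by $u(t_1)$ for $t>t_1$. Let $\alpha\ge0$ be Borel, let $0<h<t_1-t_0$, and put $d_h(t)=d(u(t),u(t+h))$. By the definition of $E$,
$$\phi(u(t))\le\phi(u(t+h))+\alpha(t)d_h(t)+\Omega(d_h(t))+E(\alpha(t),u(t)).$$
Iterate this along $t,t+h,\dots$ until $t_1$ is reached, and average over $t\in(t_0,t_0+h)$. Since $\int d_h/h\le\int|u'|$, we obtain
$$\frac1h\int_{t_0}^{t_0+h}\phi(u)\le\phi(u(t_1))+\int_{t_0}^{t_1}\alpha\frac{d_h}h+\omega(\sup d_h)\int_{t_0}^{t_1}|u'|+\frac1h\int_{t_0}^{t_1}E(\alpha,u).\tag{1}$$
The Fenchel and Jensen inequalities give
$$\int_{t_0}^{t_1}\alpha\frac{d_h}h\le\int_{t_0}^{t_1}\big[\psi(|u'|)+\psi^*(\alpha)\big].\tag{2}$$
Take $\alpha=s(u)$ and let $h\to0$. Lower semicontinuity of $\phi$ gives
$$\phi(u(t_0))\le\phi(u(t_1))+\int_{t_0}^{t_1}\big[\psi(|u'|)+\psi^*(s(u))\big],\tag{3}$$
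$$\phi(u(t_0))\le\phi(u(t_1))+\int_{t_0}^{t_1}s(u)\qquad\text{if $u$ is 1-Lipschitz.}\tag{4}$$
Both are trivial if $s(u)=\infty$ on a set of positive measure.

**Proof of Theorem A(i).** Suppose $\mathcal E(\alpha,u)=0$, that is, $s(u)\le\alpha$ a.e., and suppose $\mathcal F(\alpha,u)<\infty$. By (3), the function
$$m(t)=\phi(u(t))-\phi(u^0)+\int_0^t\big[\psi(|u'|)+\psi^*(s(u))\big]$$
is nondecreasing, and $m(0)=0$. Also $m(T)\le\mathcal F(\alpha,u)$, with equality exactly when $\alpha=s(u)$ a.e. Hence $\mathcal F(\alpha,u)\ge0$, with equality exactly when $m\equiv0$ and $\alpha=s(u)$ a.e. All the assertions follow. ∎

## 3. Discrete descent and Theorem A(ii)

Let $f\ge0$ be lsc and satisfy (C), hence (S). For $s_f(x)<\infty$, define the *defect*
$$\Delta_f(x,y)=f(y)-f(x)+s_f(x)d(x,y)+\Omega(d(x,y))\ge0.$$
The next lemma uses the Ekeland relaxation of the minimizing-movement scheme, due to Muratori and Savaré [MS].

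**Lemma 1.** *Let $s_f(x)<\infty$ and $\sigma,\varepsilon>0$. There is a finite chain $x=z_0,\dots,z_N$, with steps $d_j=d(z_j,z_{j+1})$, such that*

- *$d_j\le\varepsilon$, $f(z_{j+1})\le f(z_j)$ and $\sigma\le s_f(z_j)<\infty$ for all $j<N$;*
- *$s_f(z_N)<\sigma$;*
- *$\sum_{j<N}\Delta_f(z_j,z_{j+1})\le\varepsilon$.*

*Proof.* Fix $\tau>0$ and $0<\kappa\le\sigma/2$. As long as $s_f(z_j)\ge\sigma$, obtain $z_{j+1}$ by applying Ekeland's principle at $z_j$, with constant $\kappa$, to $f+d(\cdot,z_j)^2/(2\tau)$. Then
$$\frac{d_j^2}{2\tau}\le f(z_j)-f(z_{j+1}),\qquad s_f(z_{j+1})\le\frac{d_j}\tau+\kappa.\tag{5}$$
Test Ekeland's inequality at the point $\gamma_t$ of the geodesic from $z_{j+1}$ to $z_j$, divide by $t$, and let $t\to0$. This gives
$$\frac{d_j^2}\tau\le f(z_j)-f(z_{j+1})+(\omega(d_j)+\kappa)d_j.\tag{6}$$

By (5), $\sum d_j^2\le2\tau f(x)=:h^2$. Also $d_j\ge\tau\sigma/2$ unless the process stops at $z_{j+1}$. So the process stops, and $\sum d_j\le4f(x)/\sigma+h$.

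Since $\sum d_{j-1}d_j\le\sum d_j^2$, the second inequality in (5) yields
$$\sum s_f(z_j)d_j\le s_f(x)h+\sum\frac{d_j^2}\tau+\kappa\sum d_j.$$
Combining this with (6), we find
$$\sum\Delta_f(z_j,z_{j+1})\le s_f(x)h+2(\omega(h)+\kappa)\Big(\frac{4f(x)}\sigma+h\Big).$$
Take $\tau$ and $\kappa$ small. ∎

For $\sigma>0$, define the speed $v(a)=\max\{(\psi^*)'(a+),\sigma\}$. It satisfies
$$\psi(v(a))+\psi^*(a)\le a\,v(a)+\psi(\sigma).\tag{7}$$
Indeed, if $v(a)=(\psi^*)'(a+)$, this follows from Fenchel's identity. Otherwise $v(a)=\sigma$ and $\psi^*(a)\le a\sigma$.

**Proof that $\inf\mathcal H=0$ under (C).** Let $0<\sigma<\min\{1,T\}$ and $0<\varepsilon<1$. Ekeland's principle with a large constant gives a point $x$ with $\phi(x)\le\phi(u^0)$, $d(x,u^0)\le\sigma$ and $s(x)<\infty$. Take the chain of Lemma 1 for $\phi$ starting at $x$, and call its defects $\Delta_j$.

Define $(\alpha,u)$ in three stages, and then restrict it to $[0,T]$.

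1. Follow the geodesic from $u^0$ to $x$ at unit speed, with $\alpha=0$.
2. Follow each geodesic from $z_j$ to $z_{j+1}$ at speed $v(s(z_j))$, with $\alpha=s(z_j)$.
3. Rest at $z_N$, with $\alpha=\sigma$.

On the $j$-th geodesic, (C) gives
$$\phi(\gamma_t)-\phi(z_j)+t\,s(z_j)d_j\le\Delta_j\qquad(0\le t\le1).\tag{8}$$
Summing (8) and using (7), we get
$$\mathcal F(\alpha,u)\le\sigma\psi(1)+\varepsilon+T\big(\psi(\sigma)+\psi^*(\sigma)\big).$$

Since $E(a,\cdot)\le\phi$, stage 1 contributes at most $\sigma(\phi(u^0)+\Omega(1))$ to $\mathcal E$. Stage 3 contributes nothing. In stage 2, let $y\in D(\phi)$ and $r=d(\gamma_t,y)$. By (8) and by (S) at $z_j$,
$$\phi(\gamma_t)-\phi(y)-s(z_j)r-\Omega(r)\le\varepsilon+\Omega(r+\varepsilon)-\Omega(r).$$
The left side is negative when $r>(\phi(u^0)+1)/\sigma$. Since $\Omega$ is uniformly continuous on bounded sets, $E(\alpha,u)\to0$ uniformly in stage 2 as $\varepsilon\to0$. Let $\varepsilon\to0$ and then $\sigma\to0$. ∎

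Under (K), $\inf\mathcal H=0$ follows from part (iii), proved below, because $\mathcal H\le\mathcal G$.

**Proof that $\inf\mathcal G_\delta\to0$.** For $\delta\le1$ we have $\mathcal G_\delta\le\mathcal H/\delta$, so $\inf\mathcal G_\delta\le0$. For $\delta<T$, inequalities (1) and (2) with $h=\delta$ give
$$\mathcal G_\delta(\alpha,u)\ge\frac1\delta\int_0^\delta\phi(u)-\phi(u^0)-\omega(\sup d_\delta)\int_0^T|u'|.$$
Pairs with $\mathcal G_\delta\le0$ satisfy $\int_0^T\psi(|u'|)\le\phi(u^0)$. By superlinearity, their curves are equicontinuous and have bounded length. As $\phi$ is lsc at $u^0$, the right side is at least $-o(1)$, uniformly over such pairs. ∎

## 4. From chains to curves: Theorems B and A(iii)

Assume (C+) in Lemmas 2 and 3. To refine a step from $x$ to $y$, we add to the energy a cone centred at $x$, just steep enough to make $x$ a sharp local minimum. We then descend the new energy *backwards*, from $y$ to $x$.

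The new energy has small slope along most of the new chain. The cones needed at the next scale are therefore, on average, much flatter, and the total perturbation stays under control. The use of summable perturbations is in the spirit of the Borwein–Preiss principle [BP].

A *link* is a quadruple $(x,y,f,b)$ such that $s(x),s(y)<\infty$,
$$f=\phi+\sum_ia_i\,d(\cdot,p_i)\quad\text{(a finite sum with }a_i\ge0),\qquad b>0,\qquad b\ge s_f(x)+\sum_ia_i.$$
By (C+), $f$ satisfies (C) with the same $\omega$. The slopes $s_f$ and $s$ differ by at most $\sum a_i$, so $s(x)\le b$. The link has *base* $x$, *length* $\ell=d(x,y)$, *weight* $b\ell$ and *defect* $\Delta=\Delta_f(x,y)$.

**Lemma 2 (refinement).** *Let $(x,y,f,b)$ be a link. Let $\theta\in(0,1]$ and $R>0$ satisfy*
$$2\omega(R)\le\theta^2b,\qquad 2\ell+\frac\Delta{\theta b}<R.\tag{9}$$
*For every $\varepsilon>0$ there are points $y=z_0,\dots,z_N=x$ within distance $R$ of $x$, and links $(z_j,z_{j+1},\tilde f,b_j)$ with $b_j\ge b$. These links have lengths at most $\varepsilon$, total defect at most $\varepsilon$, and total weight at most*
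$$(1+7\theta)b\ell+4\Delta/\theta+\varepsilon.$$

*Proof.* Put
$$\eta=\theta b,\qquad a=s_f(x)+(1+\theta)\eta,\qquad \tilde f=f+a\,d(\cdot,x).$$
Let $z\in D(\phi)$ with $0<d(z,x)\le R$. Apply (S) first to $f$ at $x$, using $\theta\eta\ge2\omega(R)$, and then to $\tilde f$ at $z$. This gives
$$\tilde f(z)-\tilde f(x)\ge(\eta+\omega(R))\,d(z,x),\qquad s_{\tilde f}(z)\ge\eta.\tag{10}$$
By the definition of $\Delta$,
$$\tilde f(y)-\tilde f(x)\le\eta D,\qquad\text{where }D:=(1+\theta)\ell+\Delta/\eta<R.$$

Apply Lemma 1 to $\tilde f$, starting at $y$, with threshold $\sigma=\eta$ and tolerance $\varepsilon'=\min\{R-D,\theta\varepsilon/4\}$. We claim that $d(z_j,x)\le D$ for all $j$. This holds for $j=0$. If it holds for $j$, then $d(z_{j+1},x)\le R$, and (10) gives
$$\eta\,d(z_{j+1},x)\le\tilde f(z_{j+1})-\tilde f(x)\le\tilde f(y)-\tilde f(x)\le\eta D.$$
This proves the claim. Since $s_{\tilde f}(z_N)<\eta$, (10) forces $z_N=x$. Summing the defects, we get
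$$\eta\sum d_j\le\sum s_{\tilde f}(z_j)d_j\le\eta D+\varepsilon'.$$

Set $b_j=(1+2\theta)b+s_{\tilde f}(z_j)$. These define links, because $a+\sum a_i\le(1+2\theta)b$. Finally,
$$\sum b_jd_j\le\frac{1+3\theta}\theta(\eta D+\varepsilon')\le(1+7\theta)b\ell+\frac{4\Delta}\theta+\varepsilon.\qquad∎$$

**Lemma 3.** *If a link satisfies (9), there is a 1-Lipschitz curve $\gamma:[0,L]\to U$ from $x$ to $y$ with*
$$\max\Big\{bL,\ \int_0^Ls(\gamma)\Big\}\le W:=\exp(19\theta)\,\big(b\ell+4\Delta/\theta\big).$$

*Proof.* We may assume $\ell>0$. Put $\theta_k=2^{-k}\theta$ and $R_0=R$. For $k\ge1$, choose $R_k\in(0,2^{-k}]$ and then $\varepsilon_k>0$ such that
$$2\omega(R_k)\le\theta_k^2b,\qquad 2\varepsilon_k+\frac{\varepsilon_k}{\theta_kb}<R_k,\qquad \varepsilon_k\le\theta_k^2b\ell.$$

Generation $0$ is the given link. To form generation $k+1$, apply Lemma 2 with $\theta_k,R_k$ to every link of generation $k$, with tolerances summing to $\varepsilon_{k+1}$. Each new link has length and defect at most $\varepsilon_{k+1}$, and its last entry is at least $b$. It therefore satisfies (9) with $\theta_{k+1},R_{k+1}$, and the construction continues. Ignoring orientations, each generation is a finite path from $x$ to $y$.

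The total weights $W_k$ satisfy
$$W_1\le(1+7\theta)b\ell+\frac{4\Delta}\theta+\varepsilon_1,\qquad W_{k+1}\le(1+7\theta_k)W_k+\frac{4\varepsilon_k}{\theta_k}+\varepsilon_{k+1}\quad(k\ge1).$$
We have $\sum_{k\ge1}\theta_k=\theta$ and $\sum_{k\ge1}(4\varepsilon_k/\theta_k+\varepsilon_k)\le5\theta b\ell$. Hence
$$W_k\le\exp(7\theta)\big((1+12\theta)b\ell+4\Delta/\theta\big)\le W.$$
In particular, the total length $L_k$ of generation $k$ is at most $W/b$.

Every vertex of generation $k+1$ lies within $R_k$ of a vertex of generation $k$, and $\sum R_k<\infty$. So the set of all vertices is totally bounded, and its closure is compact.

Divide $[0,L_k)$ into consecutive intervals whose lengths are those of the links of generation $k$. On each interval let $\gamma_k$ equal the base of the corresponding link, and put $\gamma_k=y$ on $[L_k,\infty)$. For $k\ge1$,
$$d(\gamma_k(r),\gamma_k(r'))\le|r-r'|+2\varepsilon_k,\qquad\int_0^{L_k}s(\gamma_k)\le W.$$
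Along a subsequence, $L_k\to L$ and $\gamma_k$ converges pointwise to a 1-Lipschitz curve $\gamma$ with $\gamma(0)=x$ and $\gamma(L)=y$. Since $s$ is lsc, Fatou's lemma gives $\int_0^Ls(\gamma)\le W$. ∎

**Proof of Theorem B under (C+).**

*The case $s(x)<\infty$.* Fix $\theta\in(0,1]$. Choose $R>0$ with $2\omega(R)\le\theta^2\sigma$, and then $0<\varepsilon\le\theta^2$ with $2\varepsilon+\varepsilon/(\theta\sigma)<R$. Take the chain of Lemma 1 for $\phi$. Each link $(z_j,z_{j+1},\phi,s(z_j))$ satisfies (9). Concatenating the curves of Lemma 3 gives a curve from $x$ to $z_N$ with
$$\int s(\gamma)\le\exp(19\theta)\big(\phi(x)-\phi(z_N)+5\theta\big).$$
Here $s(z_N)<\sigma$ and $0\le\phi(x)-\phi(z_N)\le\phi(x)$, so a small $\theta$ proves the claim.

*The case $s(x)=\infty$.* It suffices to join $x$, with arbitrarily small $\int s(\gamma)$, to a point of finite slope and no larger energy.

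Let $m_n=\inf_y\{\phi(y)+2^nd(x,y)\}$. This sequence is nondecreasing and bounded by $\phi(x)$. Choose $y_n$ with
$$\phi(y_n)+2^nd(x,y_n)\le\min\{m_n+2^{-n},\phi(x)\}.$$
Ekeland's principle at $y_n$, with constant $2^n$, gives a point $x_n$ that satisfies the same inequality, and also
$$\phi(x_n)\le\phi(z)+2^nd(z,x_n)\quad\text{for all }z.\tag{11}$$
In particular $s(x_n)\le2^n$. Testing $m_{n-1}$ with $x_n$ gives
$$2^{n-1}d(x,x_n)\le m_n-m_{n-1}+2^{-n}.$$
Thus $x_n\to x$, and $\ell_n=d(x_n,x_{n+1})$ satisfies $\sum2^n\ell_n<\infty$.

By (11), for large $n$ the link $(x_n,x_{n+1},\phi,2^n)$ has defect at most $2^{n+2}\ell_n$. It then satisfies (9) with $\theta=R=1$. Lemma 3 joins $x_n$ to $x_{n+1}$ by a curve for which both $L$ and $\int s(\gamma)$ are at most $17\exp(19)\,2^n\ell_n$.

Concatenate these curves for $n\ge k$, add the limit point $x$, and reverse the orientation. The result joins $x$ to $x_k$, and its slope integral tends to $0$ as $k\to\infty$. ∎

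**Proof of Theorem B under (K).** Applying (4) to arclength parametrizations, in both directions, shows that $s$ is a strong upper gradient. So there is a curve of maximal slope $u$ on $[0,\infty)$ from $x$ for the dissipation $v^2/2$. Since $s(u)\in L^2(0,\infty)$, we have $s(u(t))\le\sigma$ for some $t$. Moreover $\int_0^ts(u)|u'|\le\phi(x)-\phi(u(t))$. Parametrize $u|_{[0,t]}$ by arclength. ∎

**Proof of Theorem A(iii).** Take $\gamma$ from Theorem B with $x=u^0$, and put $g=s\circ\gamma\in L^1(0,L)$. With $v$ as in (7), the function
$$t(r)=\int_0^r\frac{d\rho}{v(g(\rho))}$$
is Lipschitz and has positive derivative a.e. Its inverse $r(t)$ is therefore absolutely continuous, with $r'=v(g(r))$ a.e.

Extend $r$ by the value $L$ after time $t(L)$, and set $u=\gamma\circ r$. Let $\alpha=s(u)$, redefined as $0$ on the null set where it is infinite. Then $\mathcal E(\alpha,u)=0$, and (7) gives
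$$\mathcal G(\alpha,u)\le\phi(\gamma(r(T)))-\phi(u^0)+\int_0^{r(T)}g+T\big(\psi(\sigma)+\psi^*(\sigma)\big).$$
By (4), $\phi(\gamma(r(T)))\le\phi(\gamma(L))+\int_{r(T)}^Lg$. Hence
$$\mathcal G(\alpha,u)\le\sigma+T\big(\psi(\sigma)+\psi^*(\sigma)\big).$$
Let $\sigma\to0$. ∎

## 5. Proof of Theorem C

We construct an infinite sequence of nearest-point projections that has no backward orbit. We then build a convex function whose gradient flow would have to perform these projections. Pushing the solution in ever new coordinate directions as $t\downarrow0$ is an idea from the counterexamples to Peano's theorem in Hilbert space [Y].

Write $P_C$ for the nearest-point projection onto a nonempty closed convex set $C$. It is well defined in all the spaces below, which are reflexive and strictly convex.

### Step 1. Projections in $\ell_p^3$ can amplify

We claim that there are lines $\Lambda_1,\dots,\Lambda_m$ through $0$ in $\ell_p^3$ with
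$$P_{\Lambda_m}\cdots P_{\Lambda_1}e_1=\lambda e_1,\qquad\lambda\ge32.\tag{12}$$

First work in $\ell_p^2$, and let $q=p/(p-1)$. For $\|z\|_q=1$, let $z^*=(|z_i|^{q-1}\operatorname{sgn}z_i)_i$ be the gradient of $\|\cdot\|_q$ at $z$. Then
$$P_{\mathbb Rz}\,x=\langle z^*,x\rangle z.$$
Indeed, the residual $w=x-\langle z^*,x\rangle z$ satisfies $z_1^*w_1=-z_2^*w_2$. Taking signed $(p-1)$-th powers gives $\sum z_i|w_i|^{p-1}\operatorname{sgn}w_i=0$, which is the optimality condition.

The norm $\|\cdot\|_q$ is $C^1$ away from $0$. So $\langle z^*,z'\rangle=1-o(|z-z'|)$, uniformly for $z,z'$ on its unit circle, which has finite length. Project successively onto the lines through a fine partition of an arc of this circle. In this way we can move any nonzero vector to any prescribed ray, changing its $q$-norm by a factor arbitrarily close to $1$.

In $\ell_p^3$, put $\bar e=2^{-1/p}(e_2+e_3)$. Each of the pairs $(e_1,e_2)$, $(e_2,e_3)$ and $(\bar e,e_1)$ is the unit basis of an isometric copy of $\ell_p^2$. Up to factors arbitrarily close to $1$, we can therefore move
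$$e_1\ \to\ e_2\ \to\ 2^{-1/q}(e_2+e_3)=2^{1/p-1/q}\,\bar e\ \to\ 2^{1/p-1/q}e_1.$$
The reverse loop gives the reciprocal factor. Since $p\ne q$, one of the two loops amplifies. Projections onto subspaces commute with multiplication by real scalars, so repeating that loop proves (12).

### Step 2. Projections without a backward orbit

Let $Y=\ell^r(\ell_p^3)$. For a line $\Lambda$, let $Y(\Lambda)$ be the subspace of sequences with all entries in $\Lambda$. The projection onto $Y(\Lambda)$ acts entry by entry. Identify $Y_0=Y(\mathbb Re_1)$ with $\ell^r$, with unit vectors $\mathbf e_n$. By (12), projecting successively onto $Y(\Lambda_1),\dots,Y(\Lambda_m)$ multiplies every vector of $Y_0$ by $\lambda$.

Put $\rho_n=4^{-n^2}$ and $N_n=mn+2$. *Block $n$* is the following list of closed convex sets $C_{n,1},\dots,C_{n,N_n}$:

- the ball $C_{n,1}=\{\|y\|\le\rho_n\}$;
- the set $C_{n,2}=A_n=\{y\in Y_0:\ y_j=0\text{ for }j<n,\ y_n=2^{-n}\rho_n\}$;
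- the list $Y(\Lambda_1),\dots,Y(\Lambda_m)$, repeated $n$ times.

Project a point $y^n$ successively onto $C_{n,2},\dots,C_{n,N_n}$ and then onto $C_{n-1,1}$. Since $\lambda^n2^{-n}\rho_n\ge\rho_{n-1}$, the result is
$$y^{n-1}=\rho_{n-1}\frac{P_{A_n}y^n}{\|P_{A_n}y^n\|}.\tag{13}$$

**Claim.** *For no $n_1\ge1$ is there a sequence $(y^n)_{n\ge n_1}$ satisfying (13) for all $n>n_1$.*

Suppose there is one. By (13), each $\hat y^n=y^n/\rho_n$ is a unit vector of $Y_0$ supported on $\{j>n\}$. So (13) becomes
$$\hat y^{n-1}=\frac{\hat y^n+2^{-n}\mathbf e_n}{(1+2^{-nr})^{1/r}}.$$
It follows that the $j$-th coordinate of $\hat y^{n_1}$ has modulus at most $2^{-j}$. Then $1=\|\hat y^{n_1}\|\le\sum_{j>n_1}2^{-j}<1$, a contradiction.

### Step 3. The function

Write the points of $X=\mathbb R\oplus_rY$ as $(c,y)$. The coordinate $c$ will serve as a clock.

Divide $[2^{-n},2^{1-n}]$, from left to right, into intervals $J_{n,1},\dots,J_{n,N_n}$ of length $\tau_n=2^{-n}/N_n$. Let $I_{n,i}$ be the closed middle third of $J_{n,i}$. Put $g_{n,i}=\operatorname{dist}(\cdot,C_{n,i})$, and note that $g_{n,i}(0)\le\rho_n\le2^{-n}$.

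Let $\nu_n=2^{-n^2}$, and choose $n_0\ge2$ with $\sum_{n\ge n_0}10N_n^2\nu_n^{r-1}\le1/4$. Define
$$V(c,y)=\sum_{n\ge n_0}\nu_n^{r-1}\sum_{i=1}^{N_n}\max\big\{g_{n,i}(y),\ 10N_n\operatorname{dist}(c,I_{n,i})\big\},\qquad\phi=(1-c+V)^+.$$
The function $V$ is finite, nonnegative, convex and $\frac14$-Lipschitz. So $\phi$ is convex and Lipschitz, and $\phi=1-c+V$ on $\{c<1\}$.

### Step 4. The equation of motion

Suppose that $u=(c,y)$ is a curve of maximal slope from $0$. Shrinking $T$, we may assume that $c<1$.

Since $X$ is reflexive, $u$ is differentiable a.e., with $|u'|=\|u'\|$. The slope of a continuous convex function is the least norm of its subgradients [AGS, Prop. 1.4.4]. Let $\xi=(-a,\zeta)\in\partial\phi(u(t))$ have least norm. Then $|a-1|\le\frac14$, $\|\zeta\|\le\frac14$, and $\zeta$ is a subgradient of $V(c,\cdot)$ at $y$. For a.e. $t$,
$$-\langle\xi,u'\rangle=-(\phi\circ u)'=\psi(\|u'\|)+\psi^*(\|\xi\|)\ge\|\xi\|\,\|u'\|.$$
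Since $\psi^*(\|\xi\|)>0$, we have $u'\ne0$. The equality case of Hölder's inequality now gives
$$c'>0,\qquad\frac{\|y'\|}{c'}=\Big(\frac{\|\zeta\|}a\Big)^{1/(r-1)}\le1,\qquad\langle\zeta,y'\rangle=-\|\zeta\|\,\|y'\|.$$

We may therefore regard $y$ as a 1-Lipschitz function of $c\in[0,c(T)]$, where $c(T)>0$. In particular $\|y(c)\|\le c$. The map $t\mapsto c(t)$ sends null sets to null sets. So, writing $\dot y=dy/dc$, for a.e. $c$ we have
$$\|\dot y\|=(\|\zeta\|/a)^{1/(r-1)},\qquad\langle\zeta,\dot y\rangle=-\|\zeta\|\,\|\dot y\|.\tag{14}$$

### Step 5. The flow performs the projections

Suppose $c$ is not interior to $J_{n,i}$. Then $\delta=\operatorname{dist}(c,I_{n,i})\ge\tau_n/3$, and
$$g_{n,i}(y(c))\le c+2^{-n}\le\delta+3\cdot2^{-n}\le(9N_n+1)\delta\le10N_n\delta-\delta.$$
So the $(n,i)$ term of $V(c,\cdot)$ is constant on the ball of radius $\delta$ about $y(c)$.

Now fix $J=J_{n,i}\subset[0,c(T)]$ with $n\ge n_0$, and write $I,C,g$ for the associated objects. For $c$ interior to $J$, all the other terms are constant on the ball of radius $\operatorname{dist}(c,\partial J)$ about $y(c)$. The subdifferential rule for a maximum gives
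$$\zeta=\vartheta\,\nu_n^{r-1}\zeta_0,\qquad\zeta_0\in\partial g(y),\quad\vartheta\in[0,1],$$
and we can take $\vartheta=1$ when $c\in I$. Here $\|\zeta_0\|\le1$, with equality when $g(y)>0$.

Put $\kappa=2^{1/(r-1)}$. By (14),
$$\|\dot y\|\le\kappa\nu_n\ \text{ a.e. on }J,\qquad\|\dot y\|\ge\nu_n/\kappa\ \text{ a.e. on }I\cap\{g(y)>0\}.\tag{15}$$
Moreover,
$$\frac d{dc}\,g(y)=-\|\dot y\|\qquad\text{a.e. on }J.\tag{16}$$
This is clear where $\dot y=0$. At almost every other point, (14) shows that the derivative is $\langle\zeta_0,\dot y\rangle=-\|\zeta_0\|\|\dot y\|<0$. Since $g\ge0$, this forces $g(y)>0$, and hence $\|\zeta_0\|=1$.

Let $y_-$ and $y_+$ be the values of $y$ at the left and right ends of $J$. Suppose that
$$g(y_-)\le\frac{\nu_n\tau_n}{3\kappa}.\tag{17}$$
Then (15) and (16) give $g(y_+)=0$ and $\|y_+-y_-\|\le g(y_-)$. That is, $y_+=P_Cy_-$.

It remains to check that (17) holds throughout block $n$ when $n$ is large. For the first interval of the block, (15) gives
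$$g_{n,1}(y(2^{-n}))\le\|y(2^{-n})\|\le\kappa\nu_{n+1}2^{-n}=o(\nu_n\tau_n).$$
After this interval, $\|y\|\le\rho_n$. Since $g_{n,i}(y)\le\|y\|+\rho_n$, each further projection at most triples $\max\{\|y\|,\rho_n\}$. By induction on $i$, the left side of (17) in the rest of the block is at most
$$3^{N_n}\rho_n=3^{mn+2}\,4^{-n^2}=o(\nu_n\tau_n).$$

So for all large $n$, the flow performs every projection of block $n$, in order. The points $y^n=y(2^{-n}+\tau_n)$ then satisfy (13) for all large $n$, contradicting Step 2. Hence no curve of maximal slope starts at $0$. The assertion about the infima follows from Theorem A. ∎

## 6. Two further examples

**Hypothesis (S) alone does not suffice in Theorem A(ii) or (iii).** Let $U=\ell^1$, $u^0=0$ and $\omega=0$. Consider the closed set
$$Z=\{x\in\ell^1:\ x_n\in2^{-n}\mathbb Z\text{ for all }n\}.$$
Put $\phi(x)=(1+\sum x_n)^+$ on $Z$, and $\phi=\infty$ elsewhere. Then $\phi$ is 1-Lipschitz on $Z$, with slope $1$ where it is positive and slope $0$ where it vanishes. So (S) holds.

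If $\mathcal E(\alpha,u)<\infty$, then $u$ stays in $Z$. Its coordinates are continuous and take discrete values, so $u\equiv0$. Since $E(a,0)=(1-a)^+$, both functionals attain positive minima:
$$\min\mathcal G=T\psi^*(1),\qquad\min\mathcal H=T\min_{a\ge0}\big(\psi^*(a)+(1-a)^+\big).$$
Their minimizers are not curves of maximal slope. For $\psi(v)=v^2/2$, this example satisfies every assumption of [ASS] except compactness of the sublevels.

**Proposition D.** *Let $p\in(1,\infty)\setminus\{2\}$ and $\psi(v)=v^2/2$. There is a coercive convex Lipschitz function on $\ell_p^4$ with two different curves of maximal slope from $0$.*

*Proof.* Repeat the construction of Section 5 with $r=p$, $Y=\ell_p^3$, $Y(\Lambda)=\Lambda$ and $C_{n,2}=Y$. Replace $\phi$ by $\max\{\phi,\|\cdot\|-2\}$. This makes it coercive, and changes nothing near the cone $\{\|y\|\le c\le\frac12\}$. The function is even in $y$.

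For large $k$, let $u_k$ be a curve of maximal slope from $(2^{-k},\rho_ke_1)$. Its speed equals the slope, so it is $\frac54$-Lipschitz. By Step 4, it stays in the cone, with $c'\ge\frac38$, until $c=\frac12$.

Step 5 applies to the blocks $n\le k$. The only change is an extra term $\rho_k\le\rho_n=o(\nu_n\tau_n)$ in the bound for $\|y(2^{-n})\|$. Since $\lambda^n\rho_n\ge\rho_{n-1}$, there is an $n_1$, independent of $k$, such that $y^n=\rho_ne_1$ for $n_1\le n\le k$. So every $u_k$ with $k\ge n_1$ passes through $(2^{-n_1}+\tau_{n_1},\rho_{n_1}e_1)$ before time $T=2$.

A subsequence converges uniformly on $[0,2]$ to a curve $u$ that starts at $0$ and passes through this point. By lower semicontinuity, $\mathcal G(s(u),u)\le0$. So $u$ is a curve of maximal slope, by Theorem A(i). Its reflection under $y\mapsto-y$ is a different one. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

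[ASS] P.-C. Aubin-Frankowski, G. E. Sodini, U. Stefanelli, *The Brezis–Ekeland–Nayroles principle in metric spaces: time-continuous setting*, arXiv:2606.14432.

[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BDL] T. Z. Boulmezaoud, A. Daniilidis, T. M. Lê, *A convexity criterion via the De Giorgi slope*, arXiv:2606.01154.

[BP] J. M. Borwein, D. Preiss, *A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions*, Trans. Amer. Math. Soc. 303 (1987).

[E] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974).

[GQ] M. Gobbino, F. Quattrocchi, *On the elliptic regularization of maximal slope curves*, arXiv:2611.08377.

[LSZ] Q. Liu, N. Shanmugalingam, X. Zhou, *Equivalence of solutions of eikonal equation in metric spaces*, J. Differential Equations 272 (2021).

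[M] U. F. Mayer, *Gradient flows on nonpositively curved metric spaces and harmonic maps*, Comm. Anal. Geom. 6 (1998).

[MS] M. Muratori, G. Savaré, *Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties*, J. Funct. Anal. 278 (2020).

[O] S. Ohta, *How does the contraction property fail for convex functions on normed spaces?*, arXiv:2311.15152.

[OS] S. Ohta, K.-T. Sturm, *Non-contraction of heat flow on Minkowski spaces*, Arch. Ration. Mech. Anal. 204 (2012).

[PRS] A. Pinzi, F. Riva, G. Savaré, *A direct method for doubly nonlinear equations via convexification in spaces of measures and duality*, arXiv:2602.09808.

[RMS] R. Rossi, A. Mielke, G. Savaré, *A metric approach to a class of doubly nonlinear evolution equations and applications*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008).

[Y] J. A. Yorke, *A continuous differential equation in Hilbert space without existence*, Funkcial. Ekvac. 13 (1970).
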